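\documentclass[reqno,11pt,oneside]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\EE}{\mathbb E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\|#1\|}
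\newcommand{\step}[1]{\smallskip\noindent\textit{#1}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\allowdisplaybreaks

\title{On the three-dimensional Vlasov--Poisson system\\
with an external magnetic field:\\
Instability of magnetic confinement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A two-component collisionless plasma in a static external magnetic field is described by the Vlasov--Poisson system, posed in the whole space or in a periodic cylinder. Suitable symmetric fields are known to confine such a plasma stably, as long as the perturbations share their symmetry. We show that without this restriction, magnetic confinement is never stable in integral norms. Take any bounded field, any compactly supported initial datum (neutral in the case of the cylinder), and any bounded reaction chamber. Then all but an arbitrarily small part of the plasma can be driven out of the chamber by adding particles of arbitrarily small mass and energy, together with a time-independent magnetic field that is arbitrarily small in any given $L^\nu$ with $\nu<\infty$. In particular, every confined steady state of this kind is nonlinearly unstable, whether or not it has a growing mode. The perturbed system conserves energy, so the plasma escapes by means of its own free energy.
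\end{abstract}

\section{Introduction}

In a fusion reactor, a hot plasma has to be kept away from the wall by a magnetic field. Such a field does no work, and so it cannot hold particles in a potential well. It confines them through a conserved canonical momentum, which exists when the device has a symmetry. A real device, however, has field errors, and a real plasma contains stray particles. It is therefore a basic question whether confinement survives small perturbations that respect no symmetry.

We study this question for the Vlasov--Poisson system with a static external magnetic field $B\in C^1_b(\Omega;\R^3)$:
\begin{subequations}\label{eq:VP}
\begin{align}
&\partial_t f^q+p\cdot\partial_x f^q+q\,(E+p\times B)\cdot\partial_p f^q=0,\qquad q=\pm1,\\
&E=-\partial_xU,\qquad -\Delta_xU=4\pi\rho,\\
&\rho^q=\int_{\R^3}f^q\dd p,\qquad \rho=\rho^+-\rho^-,\\
&f^q(0)=\mathring f^q .
\end{align}
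\end{subequations}
The functions $f^+$ and $f^-$ are the densities of ions and electrons at time $t\ge0$, position $x\in\Omega$ and velocity $p\in\R^3$. The field $E$ vanishes at infinity, and masses and charges are normalized as in \cite{KW}. We treat two geometries. The whole space $\Omega=\R^3$ covers Tokamaks, stellarators and mirror machines. The periodic cylinder $\Omega=\R^2\times\T$, with $\T=\R/\mathbb Z$, covers $\theta$-pinches, $z$-pinches and screw pinches; here we assume that the total charge is zero. The total energy
\[
\cH(f)=\frac12\sum_q\int_\Omega\int_{\R^3}|p|^2f^q\dd p\dd x+\frac1{8\pi}\int_\Omega|E|^2\dd x
\]
is conserved.

Knopf and Weber \cite{KW} constructed confined steady states in a cylinder. For a class of $\theta$-pinches they proved stability, uniformly in time, under perturbations of the data that are axially symmetric and independent of $x_3$. These perturbations are measured essentially in a weighted $L^1$-norm. For perturbations of the magnetic field, measured in $L^1(0,t;L^2)$, they obtained an estimate whose constant grows with $t$. This leaves open whether some field and some plasma are stable for all time when both kinds of perturbation are admitted without symmetry.

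We show that, for three-dimensional perturbations that are small in integral norms, the answer is negative for \emph{every} field and \emph{every} plasma. Let $B$, $\mathring f$, a bounded chamber $\cC$, an exponent $\nu<\infty$ and $\eps,\delta>0$ be given. In Theorem~\ref{thm:main} we find a time $T$, smooth densities $\mathring g^\pm\ge0$ and a smooth static vector potential $\tilde A$ with
\[
\norm{\mathring g}_1+\cH(\mathring g)\le\delta,\qquad
\norm{\tilde A}_{W^{1,\nu}}+|\supp\tilde A|\le\frac{\delta}{1+T},
\]
such that the solution $F$ with datum $\mathring f+\mathring g$ and field $B+\curl\tilde A$ satisfies
\[
\frac1T\int_0^T\int_\cC\int_{\R^3}(F^++F^-)\dd p\dd x\dd t\le\eps .
\]
Thus the solution does not merely move away from a steady state: the plasma is lost.

In the same norms, solutions are stable on finite time intervals (Theorem~\ref{thm:CD}), and confinement persists for all time under axially symmetric perturbations or in a potential well (Remark~\ref{rem:final}). Our perturbations are, however, strongly concentrated. Neither $\mathring g$ nor $\curl\tilde A$ is small in $L^\infty$, and we make no claim about perturbations that are.

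The proof starts from the virial identity, by which a plasma that stays in a bounded region must carry an electric current. We show that energy can be withdrawn from any such current by an electrostatic pulse of size and duration $\ell\ll1$, which acts like a moving wall that reflects only one species. The gain is of order $\ell^3$, independently of the regularity of the solution. After $O(\ell^{-3})$ pulses no further energy can be withdrawn, so the current is small and the plasma escapes. A pulse requires a charge of order $\ell$ only. Since it yields energy, the same small group of added particles can produce all the pulses. Finally, these particles are led along their paths by a static magnetic field supported in thin tubes.

\paragraph{Relation to earlier work.}
Confined steady states in symmetric fields were constructed in \cite{BGS,KnopfSS,KW,Weber}. The stability of magnetic equilibria within a symmetry class was studied in \cite{Guo,KW,LS,NS}, and recently for cylindrical pinches in \cite{HZ}. Instability is known for particular equilibria that have a growing mode; see \cite{GS,LS}. Confinement of general solutions for all time was obtained in \cite{CCM,NNS} by fields that become infinite at the wall. For a single particle at rest in a magnetic field, see \cite{EPS}. We are not aware of an earlier result that excludes stable confinement for all bounded fields, or that derives the loss of the whole plasma from small perturbations.

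In physics it is well known that a plasma with one sign of charge can be confined in thermal equilibrium whereas a neutral one cannot, and that field errors cause losses \cite{DO,ONeil}. The free energy of a collisionless plasma was introduced by Gardner \cite{Gardner}; see \cite{Helander} for magnetized plasmas. It bounds the energy that can be released, but does not show that any is released. States from which a cyclic process cannot extract energy are called passive \cite{Lenard,PW}, and Lemma~\ref{lem:passive} is a statement of this type. Virial identities were used in \cite{GlS} to show dispersion in the absence of external fields. Auxiliary particles that create a prescribed field appear in the control theory of \cite{GHK}, where they are supplied by a source term. In Section~\ref{sec:guide} we use the classical idea of realizing a constraint by a strong restoring force \cite{RU}, and a weighted Gronwall argument as in \cite{LP}.

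\paragraph{Outline.}
Section~\ref{sec:prel} collects auxiliary results, and Section~\ref{sec:wp} deals with global solutions and their stability in finite time. In Section~\ref{sec:extract} we expel the plasma by external pulses that only remove energy. In Section~\ref{sec:construct} these pulses are replaced by perturbations of the data and of the magnetic field. The main result is stated and proved in Section~\ref{sec:main}.

\section{Preliminaries}\label{sec:prel}

We write $|x|$ for the distance from $x$ to the origin in $\Omega$, $\cB_r(x)$ for a ball, and $\jp p=(1+|p|^2)^{1/2}$. On the cylinder, curves are identified with their lifts to $\R^3$ whenever points are added or rotated. The norm of a pair $f=(f^+,f^-)$ is the sum of the norms of its components. We call $f$ \emph{admissible} if $0\le f^q\in C^1_c(\Omega\times\R^3)$ and if, in the case of the cylinder, $\norm{f^+}_1=\norm{f^-}_1$. Its current is $j=\sum_qq\int pf^q\dd p$.

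The field generated by $f$ is $E[f]=\cK*\rho$. Here $\cK(x)=x/|x|^3$ in $\R^3$, and $\cK$ is the periodization of this kernel on the cylinder. In both cases
\[
|\cK(x)|\le C(|x|^{-2}+|x|^{-1}),\qquad|\partial_x\cK(x)|\le C(|x|^{-3}+|x|^{-2}).
\]
For admissible $f$ we have $E[f]=O(|x|^{-2})$ at infinity, so $\cH(f)$ is finite. For $0<r\le1/8$, a smooth cut-off at radius $r$ splits $\cK=\cK^{\rm n}_r+\cK^{\rm f}_r$ into a near and a far part. For every measure $\mu\ge0$,
\begin{equation}\label{eq:split}
\big(|\cK^{\rm n}_r|*\mu\big)(x)\le C\sum_{\substack{r'\le4r\\ r'\text{ dyadic}}}\frac{\mu(\cB_{r'}(x))}{r'^2},
\qquad |\partial_x\cK^{\rm f}_r(x)|\le C+\frac{C}{(r+|x|)^{3}} .
\end{equation}

Throughout the paper we put $\beta:=15/4$. It will be essential that $\beta>3$. The first lemma follows from the usual interpolation estimates \cite[Sect.~1]{Rein} and the Hardy--Littlewood--Sobolev inequality. For the part of $\cK$ away from the origin one uses that it lies in $L^\beta\cap L^\infty$.

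\begin{lemma}\label{lem:basic}
Let $f$ be admissible with
\begin{equation}\label{eq:C0}
\norm f_1\le C_0,\qquad\norm f_\infty\le C_0,\qquad\cH(f)\le C_0 .
\end{equation}
Then $\norm{\rho^q}_{5/3}+\norm{E[f]}_\beta\le C$, with $C$ depending only on $C_0$. If moreover $\norm{\rho^\pm}_\infty\le\lambda$ with $\lambda\ge1$, then $\norm{E[f]}_\infty\le C\lambda^{4/9}$.
\end{lemma}

We also need two elementary facts about curves.

\begin{lemma}\label{lem:curves}
\begin{enumerate}[label=\textup{(\alph*)}]
\item Let $\cE$ be a bounded Lipschitz vector field on $[0,T]\times\Omega$, and let $X,Y$ be curves with speed at most $v$. Then, with $C$ depending only on $\cE$, $v$ and $T$,
\[
\Big|\int_0^t\cE(s,X)\cdot\dd X-\int_0^t\cE(s,Y)\cdot\dd Y\Big|\le C\sup_{[0,t]}|X-Y| .
\]
\item Every $1$-Lipschitz curve in $\Omega$, defined on a compact interval, is a uniform limit of smooth embedded curves of unit speed.
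\end{enumerate}
\end{lemma}

\begin{proof}
(a) The difference equals $\int(\cE(s,X)-\cE(s,Y))\cdot\dd X+\int\cE(s,Y)\cdot\dd(X-Y)$. Integrate the last term by parts.

(b) Divide the interval into short pieces. On each piece, join the end points of the curve by two segments whose total length equals the length of the piece. Then round the corners, make the curve embedded by a $C^1$-small perturbation (which is possible in dimension three), and parametrize by arc length. These last operations change the curve and its length by arbitrarily little.
\end{proof}

\section{Global classical solutions and stability in finite time}\label{sec:wp}

As an intermediate tool we allow an external electric potential $\Phi\in C_c^\infty(]0,\infty[\times\Omega)$, and consider
\begin{equation}\label{eq:VPPhi}
\partial_t f^q+p\cdot\partial_x f^q+q\,(\cE+p\times B)\cdot\partial_p f^q=0,\qquad\cE:=E[f]-\partial_x\Phi .
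\end{equation}
For one species in $\R^3$ and $\Phi=0$, the next theorem is due to Knopf \cite{KnopfOC}, who followed Pfaffelmoser \cite{Pfaffelmoser} and Schaeffer \cite{Schaeffer}. We check that their argument covers our setting.

\begin{theorem}\label{thm:WP}
Every admissible datum launches a unique global classical solution of \eqref{eq:VPPhi}. It remains admissible, the norms $\norm{f^q(t)}_\nu$ are conserved, and
\begin{equation}\label{eq:energy}
\frac{\mathrm d}{\mathrm dt}\Big(\cH(f)+\int\Phi\rho\dd x\Big)=\int\partial_t\Phi\,\rho\dd x .
\end{equation}
\end{theorem}

\begin{proof}
\step{Step 1: Local theory.}
The standard iteration \cite[Sect.~1]{Rein}, \cite{KnopfOC} gives a unique local solution, which can be continued as long as its velocity support stays bounded. The iteration uses only the above bounds on $\cK$ and the form of its singularity. The conservation laws and \eqref{eq:energy} follow by integration by parts.

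\step{Step 2: Bound on the velocities.}
Suppose the maximal time is finite. By \eqref{eq:energy}, $\cH(f)$ stays bounded. Fix $t$, and let $Q-2$ be the largest speed up to time $t$. By Lemma~\ref{lem:basic}, the total force on the support is at most $CQ^{4/3}$. Hence, on an interval $I\subset[0,t]$ of length $c/Q$ with $c$ small, velocities change by at most $Q^{1/3}/8$ and positions by at most $1/8$.

We estimate $\int_I|E(s,\hat X(s))|\dd s$ along a characteristic $(\hat X,\hat P)$. Particles with $|x-\hat X|\ge1/4$ contribute $C|I|$. For the others only one periodic image matters. We put $r=Q^{1/2}\max\{|p|^{-3},|p-\hat P|^{-3}\}$ and divide them into three groups.
\begin{itemize}
\item Those with $\min\{|p|,|p-\hat P|\}\le Q^{1/3}$ have spatial density at most $CQ$ and contribute $C|I|Q^{4/9}$.
\item Of the rest, those with $|x-\hat X|\le r$ contribute at most $C|I|\int r\dd p\le C|I|Q^{1/2}\ln Q$.
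\item Along a characteristic that meets the third group, $|p|$ and $|p-\hat P|$ vary by bounded factors, and the motion relative to $\hat X$ is almost uniform. Its contribution to $\int_I|x-\hat X|^{-2}\dd s$ is thus at most $C/(r|p-\hat P|)\le C|p|^2Q^{-1/2}$. By the energy bound, this group contributes $CQ^{-1/2}$.
\end{itemize}
The magnetic field does not change speeds. Summing over $O(Q)$ intervals gives $Q\le C+CQ^{2/3}$. Hence $Q$ stays bounded, a contradiction.
\end{proof}

\begin{theorem}\label{thm:CD}
Let $f$ solve \eqref{eq:VPPhi} on $[0,T]$, and let the compact set $\mathcal S$ contain its spatial support. Let $\tilde f$ be a compactly supported classical solution of the Vlasov equations with fields $\tilde E$ and $B+\tilde B$ in place of $\cE$ and $B$. Then, for $1\le\nu<\infty$ and $t\le T$,
\begin{equation}\label{eq:CD}
\norm{\tilde f(t)-f(t)}_\nu\le\norm{\tilde f(0)-f(0)}_\nu+C\int_0^t\Big(\norm{\tilde E-\cE}_{L^\nu(\mathcal S)}+\norm{\tilde B}_{L^\nu(\mathcal S)}\Big)\dd s .
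\end{equation}
If $\Phi=0$ and $\tilde E=E[\tilde f]$, then
\[
\norm{\tilde f(t)-f(t)}_1\le C\big(\norm{\tilde f(0)-f(0)}_1+\norm{\tilde B}_{L^1(\mathcal S)}\big).
\]
The constants do not depend on $\tilde f$, $\tilde E$ or $\tilde B$.
\end{theorem}

\begin{proof}
The difference $\tilde f^q-f^q$ is transported by the volume preserving flow of $\tilde f^q$, with source $-q(\tilde E-\cE+p\times\tilde B)\cdot\partial_pf^q$. This gives \eqref{eq:CD}. The second claim follows from $\norm{E[\tilde f-f]}_{L^1(\mathcal S)}\le C\norm{\tilde f-f}_1$ and Gronwall's lemma.
\end{proof}

\section{Extraction of energy from a confined plasma}\label{sec:extract}

\subsection{Passive velocity distributions}

A \emph{profile} is a function $\varphi\in C_c^\infty(]0,1[\times\R^3)$. Let $(Y,P)$ solve
\begin{equation}\label{eq:model}
Y'=P,\qquad P'=-q\,\partial_y\varphi(\tau,Y),\qquad(Y,P)(0)=(y,p).
\end{equation}
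The energy gained by this particle, and its integral over all initial positions, are
\[
w^q_\varphi(y,p):=\frac{|P(1)|^2-|p|^2}2=q\int_0^1\partial_\tau\varphi(\tau,Y)\dd\tau,\qquad
\gamma^q_\varphi(p):=\int_{\R^3}w^q_\varphi(y,p)\dd y .
\]
The gain vanishes unless the segment $y+[0,1]p$ meets the spatial support of $\varphi$, and the set of such $y$ has measure at most $C\jp p$. A fast particle spends a time $O(1/|p|)$ in the support. Hence
\begin{equation}\label{eq:gamma}
|w^q_\varphi|\le C,\qquad|\gamma^q_\varphi(p)|\le C\jp p,
\end{equation}
where $C$ depends only on $\norm{\partial_y\varphi}_\infty$ and the size of the support. For a pair $h=(h^+,h^-)$ of velocity distributions we define
\[
\Lambda_\varphi(h):=\sum_q\int_{\R^3}\gamma^q_\varphi\,h^q\dd p .
\]

\begin{lemma}\label{lem:passive}
Let $h^q\ge0$ and $\jp p^2h^q\in L^1(\R^3)$. If $\Lambda_\varphi(h)\ge0$ for all profiles $\varphi$, then $\int p\,h^q\dd p=0$ for both species.
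\end{lemma}

\begin{proof}
Fix a species $q_0$, and numbers $\lambda>0$ and $|u|\le1$. For small $\kappa>0$ consider the moving wall
\[
\varphi_\kappa(\tau,y)=q_0\,\frac{\lambda^2}2\,\alpha_\kappa(\tau)\,\chi\Big(\frac{y_1-u\tau}\kappa\Big)\,\chi_\kappa(y_2,y_3).
\]
The three cut-off functions take values in $[0,1]$. The function $\alpha_\kappa$ equals $1$ on $[\kappa,1-\kappa]$ and has total variation $2$. The function $\chi$ is a fixed bump with maximum $1$. The function $\chi_\kappa$ is supported in the unit square and equals $1$ at distance at least $\kappa$ from its boundary.

Along \eqref{eq:model}, the energy $\frac12|P-ue_1|^2+q\varphi_\kappa$ in the moving frame changes only through $\alpha_\kappa'$, hence by at most $\lambda^2$. It follows that $|P|\le|p|+C$ and $|w^q_{\varphi_\kappa}|\le C\jp p$, uniformly in $\kappa$. As $\jp p^2h^q$ is integrable, we may let $\kappa\to0$ in $\Lambda_{\varphi_\kappa}(h)$ by dominated convergence in $(y,p)$.

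For almost every $(y,p)$, the free trajectory either misses the closed moving square, or crosses it transversally at an interior point and an interior time. For given $p$, the second case occurs on a set of $y$ of measure $|p_1-u|$. For small $\kappa$ the interaction is then one-dimensional. If $q=q_0$ and $|p_1-u|<\lambda$, the particle is reflected and gains the energy $-2u(p_1-u)$. If $|p_1-u|>\lambda$, or if $q\neq q_0$, it passes with unchanged velocity. Therefore
\[
-u\int_{\{|p_1-u|<\lambda\}}(p_1-u)|p_1-u|\,h^{q_0}\dd p\ge0 .
\]
Divide by $|u|$ and let $u\to0$ from either side. This gives $\int_{\{|p_1|<\lambda\}}p_1|p_1|h^{q_0}\dd p=0$ for all $\lambda>0$. Integration against $\lambda^{-2}\dd\lambda$ yields $\int p_1h^{q_0}\dd p=0$. The other components are treated alike.
\end{proof}

We need a uniform version that also allows a small additional term in the profile. This term will be used in Section~\ref{sec:carriers} to pass energy between added ions and added electrons.

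\begin{lemma}\label{lem:finite}
Given $c_1,C_1>0$, let $\mathcal M$ be the set of all pairs $h$ with
\[
0\le h^q\le C_1,\qquad\int\jp p^2h^q\dd p\le C_1,\qquad\max_q\Big|\int p\,h^q\dd p\Big|\ge c_1 .
\]
There are a finite set $\cP$ of profiles and $c>0$ with the following property. For every $\Theta\in C_c^\infty(\R^3)$ there is $b_0\in\,]0,1]$ such that
\[
\min_{\varphi\in\cP}\Lambda_{\varphi+b(\tau)\Theta(y)}(h)\le-2c
\quad\text{for all $h\in\mathcal M$ and $b\in C_c^\infty(]0,1[)$ with $\norm b_\infty\le b_0$.}
\]
\end{lemma}

\begin{proof}
The set $\mathcal M$ is weakly compact in $L^1$. By \eqref{eq:gamma} and the bound on the second moments, each $\Lambda_\varphi$ is weakly continuous on it. By Lemma~\ref{lem:passive}, the open sets $\{\Lambda_\varphi<0\}$ cover $\mathcal M$. A finite subcover gives $\cP$ and $c$ with $\min_\cP\Lambda_\varphi\le-3c$ on $\mathcal M$. As $\norm b_\infty\to0$, we have $\gamma^q_{\varphi+b\Theta}\to\gamma^q_\varphi$ locally uniformly, and \eqref{eq:gamma} holds with a uniform constant. Hence $\Lambda_{\varphi+b\Theta}\to\Lambda_\varphi$ uniformly on $\mathcal M$.
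\end{proof}

\subsection{The effect of a single pulse}

The \emph{pulse} with profile $\varphi$ and scale $\ell$ at $(t_0,x_0)$ is the potential
\[
\Phi(t,x)=\varphi\Big(\frac{t-t_0}\ell,\frac{x-x_0}\ell\Big).
\]
The point of the next lemma is that it involves no derivatives of $f$ and no bound on its support.

\begin{lemma}\label{lem:pulse}
Fix a profile $\varphi$, a compactly supported Lipschitz function $\psi\ge0$ on $\Omega$, and $C_0>0$. Let $f(t_0)$ be admissible and satisfy \eqref{eq:C0}. Let $W(x_0)=\cH(f(t_0+\ell))-\cH(f(t_0))$ be the change of energy caused by the pulse at $(t_0,x_0)$. Then $\norm{E[f]}_\beta\le C$ during the pulse, and
\[
\int_\Omega\psi(x_0)W(x_0)\dd x_0=\ell^3\big(\Lambda_\varphi(h)+o(1)\big),\qquad h^q:=\int_\Omega\psi\,f^q(t_0)\dd x,
\]
as $\ell\to0$. The constant $C$ and the term $o(1)$ are uniform in $f(t_0)$.
\end{lemma}

\begin{proof}
All time integrals below extend over $[t_0,t_0+\ell]$. By \eqref{eq:energy}, $\cH(f)\le C$ on this interval, so Lemma~\ref{lem:basic} gives the bound on $E=E[f]$. Moreover,
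\[
W(x_0)=\sum_q\iint f^q(t_0,x,p)\,\omega^q(x,p;x_0)\dd p\dd x,\qquad\omega^q:=q\int\partial_t\Phi(t,X(t))\dd t,
\]
where $(X,P)$ is the characteristic through $(x,p)$. Clearly $|\omega^q|\le C$. Let $\theta\in\,]0,1[$ be small and $L>1$ large. We distinguish three kinds of particles.

\step{Case 1: Exceptional particles.}
These are the particles with $\int|E(t,X)|\jp P^{-1}\dd t>\theta$. By the inequalities of Chebyshev and H\"older, their mass is at most
\[
\theta^{-\beta}\ell^{\beta-1}\sum_q\int\!\!\iint f^q\,|E|^\beta\jp p^{-\beta}\dd p\dd x\dd t\le C\theta^{-\beta}\ell^\beta
\]
for each $x_0$. Here we used $f^q\le C_0$ and $\beta>3$.

For all other particles, $\int|\partial_x\Phi|\dd t\le C$ and Gronwall's lemma give $\jp P\le C\jp p$. Therefore
\begin{equation}\label{eq:force}
\int\big(|E(t,X)|+|P\times B(X)|\big)\dd t\le C(\theta+\ell)\jp p .
\end{equation}

\step{Case 2: Non-exceptional particles with $|p|>L$.}
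Here $|P-p|\le\vartheta|p|$, where $\vartheta:=C(\theta+\ell+L^{-1})\le1/2$. The particle spends a time at most $C\ell/|p|$ in a given ball of radius $C\ell$, and so $|\omega^q|\le C/|p|$. It stays in a cone of length $C\ell|p|$ and opening angle $C\vartheta$ that does not depend on $x_0$. Thus $\omega^q=0$ unless $x_0$ lies within $C\ell$ of this cone, that is, in a set of measure at most $C\ell^3(|p|+\vartheta^2|p|^3)$. On the cylinder we apply this to each lift of $x_0$ and add up. The total contribution to $\int\psi W\dd x_0$ is at most
\[
C\ell^3\sum_q\iint_{\{|p|>L\}}(1+\vartheta^2|p|^2)f^q(t_0)\dd p\dd x\le C\ell^3\vartheta^2 .
\]

\step{Case 3: Non-exceptional particles with $|p|\le L$.}
By \eqref{eq:force}, the rescaled trajectory $((X-x_0)/\ell,P)$ solves \eqref{eq:model} up to a force whose integral is at most $C_L(\theta+\ell)$. Hence
\[
\big|\omega^q-w^q_\varphi\big((x-x_0)/\ell,p\big)\big|\le C_L(\theta+\ell),
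\]
and both terms vanish unless $|x-x_0|\le C_L\ell$. Since $w_\varphi^q$ is bounded, we may also replace $\omega^q$ by $w_\varphi^q$ for the exceptional particles with $|p|\le L$, with the error from Case~1. Next,
\[
\int\psi(x_0)\,w^q_\varphi\big((x-x_0)/\ell,p\big)\dd x_0=\ell^3\big(\psi(x)\gamma^q_\varphi(p)+O(C_L\ell)\big).
\]

By \eqref{eq:gamma}, the velocities $|p|>L$ contribute at most $C/L$ to $\Lambda_\varphi(h)$. Altogether,
\[
\Big|\ell^{-3}\int\psi W\dd x_0-\Lambda_\varphi(h)\Big|\le\frac CL+C\vartheta^2+C_L(\theta+\ell)+C\theta^{-\beta}\ell^{\beta-3}.
\]
We choose first $L$, then $\theta$, and then $\ell$.
\end{proof}

\subsection{Expulsion of the plasma by pulses}

For a compact set $\cC\subset\Omega$ we write $m_\cC(f):=\int_\cC(\rho^++\rho^-)\dd x$.

\begin{lemma}\label{lem:virial}
For all $\cC$, $\eps>0$ and $C_0$ there are $\zeta\in C^1_c(\Omega;\R^3)$ and $\eps_1>0$ with the following property. Let $f$ solve \eqref{eq:VP} for $t\ge T_1$, and suppose that \eqref{eq:C0} and $\int j\cdot\zeta\dd x\ge-\eps_1$ hold for all $t\ge T_1$. Then
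\[
\limsup_{T\to\infty}\frac1T\int_{T_1}^Tm_\cC(f(t))\dd t\le\frac\eps4 .
\]
\end{lemma}

\begin{proof}
Write $x'=(x_1,x_2,0)$ and $p'=(p_1,p_2,0)$. Using a logarithmic cut-off, choose $\chi\in C_c^\infty(\Omega;[0,1])$ with $\chi=1$ on $\cC$ and $|x'||\partial_x\chi|\le\eps_1$. Put $\xi=\chi x'$ and $\zeta=B\times\xi$. From $4\pi\rho E=\divg(E\otimes E-\frac12|E|^2\,\mathrm{Id})$ we obtain
\[
\int\rho\,\xi\cdot E\dd x\ge\frac1{4\pi}\int\chi E_3^2\dd x-C\eps_1\norm E_2^2 .
\]
Therefore
\begin{align*}
\frac{\mathrm d}{\mathrm dt}\sum_q\iint\xi\cdot p\,f^q
&=\sum_q\iint(p\cdot\partial_x\xi)\cdot p\,f^q+\int\rho\,\xi\cdot E+\int j\cdot\zeta\\
&\ge\sum_q\iint\chi|p'|^2f^q-C\eps_1,
\end{align*}
with $C$ depending only on $C_0$. The differentiated quantity is bounded in time. Hence the upper limit of the time averages of $\sum_q\iint\chi|p'|^2f^q$ is at most $C\eps_1$. For all $\lambda,L>0$,
\[
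m_\cC(f)\le\lambda^{-2}\sum_q\iint\chi|p'|^2f^q+C|\cC|\lambda^2L+CL^{-2},
\]
as one sees by considering $|p'|\ge\lambda$, then $|p'|<\lambda$ with $|p_3|\le L$, and then $|p_3|>L$. We choose first $L$, then $\lambda$, and then $\eps_1$.
\end{proof}

\begin{proposition}\label{prop:expel}
Let $\mathring f$ be admissible, $\cC$ compact and $\eps>0$. There are a finite set $\cP$ of profiles and a compact set $\cC'$ with the following property. For every $\Theta\in C_c^\infty(\R^3)$ there is $b_0\in\,]0,1]$ such that, for every $b\in C_c^\infty(]0,1[)$ with $\norm b_\infty\le b_0$ and all sufficiently small $\ell$, there are $n\le C\ell^{-3}$ pulses of scale $\ell$ for which the following holds.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Their profiles lie in $\cP+b\Theta$, their centers $x_k$ lie in $\cC'$, and their times satisfy $t_1\ge4$ and $t_{k+1}\ge t_k+4$.
\item Let $\Phi$ be their sum and $f$ the solution of \eqref{eq:VPPhi} with datum $\mathring f$. Each pulse changes $\cH(f)$ by an amount $W_k<0$.
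\item $\displaystyle\limsup_{T\to\infty}\frac1T\int_0^Tm_\cC(f(t))\dd t\le\frac\eps4$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $C_0$ such that $\mathring f$ satisfies \eqref{eq:C0}. Take $\zeta$ and $\eps_1$ from Lemma~\ref{lem:virial}, and let $\cC'=\supp\zeta$.

Suppose that a state satisfies \eqref{eq:C0} and $\int j\cdot\zeta\dd x<-\eps_1$. Among the positive and negative parts of the three components of $\zeta$ there is a function $\psi$ for which $h^q=\int\psi f^q\dd x$ satisfies $\max_q|\int p\,h^q\dd p|\ge\eps_1/12$. Thus $h$ belongs to a fixed set $\mathcal M$ as in Lemma~\ref{lem:finite}, and this lemma provides $\cP$, $c$ and $b_0$. By Lemma~\ref{lem:pulse}, for all small $\ell$ one of the profiles in $\cP+b\Theta$ gives $\int\psi W\dd x_0\le-c\ell^3$. Hence there is $x_0\in\cC'$ with $W(x_0)\le-c'\ell^3$, where $c'>0$ and the required smallness of $\ell$ do not depend on the state.

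Now proceed inductively, starting from $t_0=0$. After $k$ pulses have been chosen, continue the solution without further pulses. If $\int j\cdot\zeta\dd x<-\eps_1$ at some time $t\ge t_k+4$, call such a time $t_{k+1}$ and apply the pulse just found. The bounds \eqref{eq:C0} hold again afterwards. Since $\cH\ge0$, the procedure stops after at most $C_0/(c'\ell^3)$ steps. Then Lemma~\ref{lem:virial} gives (iii).
\end{proof}

\section{Construction of the perturbations}\label{sec:construct}

\subsection{Carriers with small mass and energy}\label{sec:carriers}

We want to generate $\Phi$ by added particles. A magnetic field can turn them but cannot change their speed. A fast particle can still follow a slow path by oscillating around it. This suggests the following notion, in which $X^q$ is the slow path and $V^q$ the true speed.

\begin{definition}\label{def:carriers}
Let $f$ solve \eqref{eq:VPPhi} on $[0,T]$, with total field $\cE$. A \emph{system of carriers} of mass $m>0$ consists of random Lipschitz paths $X^q\colon[0,T]\to\Omega$ and random functions $V^q$, $q=\pm1$, such that for some constant $C$:
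\begin{enumerate}[label=\textup{(C\arabic*)}]
\item\label{C1} The paths lie in a compact set, $X^q(t)$ has a probability density $n^q(t,\cdot)\le C$, and $m(n^+-n^-)=-\Delta_x\Phi/4\pi$.
\item\label{C2} We have $1+|\dot X^q|\le V^q\le C$ and
\[
\tfrac12V^q(t)^2=\tfrac12V^q(0)^2+q\int_0^t\cE(s,X^q)\cdot\dd X^q .
\]
\end{enumerate}
Its \emph{energy} is $\frac m2\sum_q\EE\,V^q(0)^2$.
\end{definition}

\begin{proposition}\label{prop:carriers}
In Proposition~\ref{prop:expel}, $\Theta$ and $b$ can be chosen such that the following holds for all small $\ell$ and all $T\ge t_n+2$. There is a system of carriers with mass at most $C\ell$ and energy at most $C\ell^{1/5}$. The constant $C$ in these two bounds, and a compact set containing all paths, are independent of $\ell$ and $T$.
\end{proposition}

\begin{proof}
The carriers gain energy on the whole, by Proposition~\ref{prop:expel}(ii). We have to distribute it so that no carrier runs out of energy during $O(\ell^{-3})$ pulses.

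\step{Step 1: The roles.}
Let all profiles in $\cP$ have spatial support in $\cB_R(0)$. Fix $z_0$ with $|z_0|=R+3$, and $\Theta\in C_c^\infty(\cB_2(z_0))$ with $\Theta(y)=y_1$ on $\cB_1(z_0)$. For each pulse, a carrier is given a random \emph{role}, consisting of a type and a point $Z\in\R^3$. With probability $1/2$ it is a \emph{worker}, and $Z$ is uniform in $\cB_{R+6}(0)$. Otherwise it is a \emph{passenger}, and $Z$ is uniform in $\cB_{1/2}(z_0)$. Let $\pi$ be the resulting law of $Z$. We take $m=m_0\ell$, with $m_0$ so large that
\[
n_0:=\frac{m_0}{2|\cB_{R+6}(0)|}\ge1+\frac{|\Delta_y\varphi|}{4\pi}
\quad\text{for all $\varphi\in\cP+b\Theta$ with $\norm b_\infty\le1$.}
\]
Between pulses the carriers rest in a small cloud with the law of $dZ$, where $d\in\,]0,1]$ will be chosen in Step~4.

\step{Step 2: One cycle.}
Consider the $k$-th pulse, with profile $\varphi$. A carrier first travels along
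\[
X(t_k-1+s)=sx_k+\big((1-s)d+s\ell+s(1-s)\big)Z,\qquad0\le s\le1 .
\]
During the pulse it is at $X(t_k+\ell\tau)=x_k+\ell Y(\tau)$, where $Y(0)=Z$ and
\begin{itemize}
\item electron workers stay at rest;
\item ion workers solve $Y'=\partial_y\partial_\tau\varphi/\big(4\pi(n_0+\sigma)\big)$, with $\sigma:=-\Delta_y\varphi/4\pi$;
\item passengers of both species move by $Y=Z+\theta_ku(\tau)e_1$.
\end{itemize}
Here $\theta_k\in[-1,1]$ and $u\in C_c^\infty(]0,1[)$ with $|u|\le1/2$ are still to be chosen. By the continuity equation, the rescaled density of the ion workers is $n_0+\sigma$. Hence the charge density of the carriers is $-\Delta_x\Phi/4\pi$, and $Y(1)$ has the law $\pi$ for both species. The carrier then returns in unit time along the first path, reversed and with $Y(1)$ in place of $Z$. During the two journeys both species have the same law, so they carry no net charge.

Let $w_k=q\int\cE\cdot\dd X$ and $w_k^*=\int|\cE||\dd X|$, both taken over this cycle. On the journeys the density of $X$ is at most $C(s(1-s))^{-3}$, and $\cH(f)\le\cH(\mathring f)$. By Lemma~\ref{lem:basic}, their contribution to $(\EE|w_k^*|^\beta)^{1/\beta}$ is at most
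\[
C\int_0^1\big(s(1-s)\big)^{-3/\beta}\dd s=:K_0<\infty .
\]
The constant $K_0$ does not depend on $b$, $u$, $\ell$, $d$ or $k$. We now fix $b$ and $u$ with
\[
\norm b_\infty\le b_0,\qquad\int_0^1b\,u'\dd\tau=2K_0+2,
\]
which is possible if both oscillate rapidly. From now on, constants may depend on $b$ and $u$. During the pulse the speeds are bounded and the density of $X$ is at most $C\ell^{-3}$. So $\partial_x\Phi$ contributes at most $C$ to the above norm, and by Lemma~\ref{lem:pulse}, $E[f]$ contributes at most $C\ell^{1-3/\beta}=C\ell^{1/5}$. In total,
\begin{equation}\label{eq:wstar}
\EE|w_k^*|^\beta\le C .
\end{equation}

\step{Step 3: Balance between the species.}
An electron passenger receives from $\Phi$ the energy $\theta_k\int bu'\dd\tau$, and an electron worker receives nothing during the pulse. Hence the mean gain of the electrons satisfies
\[
\big|\EE w_k^--\theta_k(K_0+1)\big|\le K_0+C\ell^{1/5}.
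\]
It depends continuously on $\theta_k$, because $f$ and $\cE$ do not depend on $\theta_k$. For small $\ell$ we can therefore choose $\theta_k$ such that $\EE w_k^-=0$.

Write $\cE=-\partial_x(U+\Phi)$ and $\sigma_\Phi=-\Delta_x\Phi/4\pi$. At the beginning and end of the cycle the carriers are neutral. Integrating by parts over the cycle and using \eqref{eq:energy}, we find
\[
m(\EE w_k^++\EE w_k^-)=\iint\sigma_\Phi\,\partial_t(U+\Phi)\dd x\dd t=\iint\Phi\,\partial_t\rho\dd x\dd t=-W_k>0 .
\]
Thus $\EE w_k\ge0$ for both species.

\step{Step 4: Balance within each species.}
The new role may be coupled with the past of the carrier in any way we like. Indeed, during $[t_k-2,t_k-1]$ let the carrier move along a segment from its old position to $dZ'$, and then along a segment to $dZ$, where $Z'$ has the law $\pi$ and is independent of everything else. At each time the law of the position has a bounded density and is the same for both species. The field $\cE$ is bounded and does not depend on $d$. We fix $d$ so small that all these moves together change the energy of a carrier by at most $1$. Now \ref{C1} holds.

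Put $L=\ell^{-4/5}$. Let $\bar w_k$ be $w_k$ truncated to $[-L,L]$, which is a function of the role, and let $S_k=\bar w_1+\dots+\bar w_k$. We choose the $k$-th role so that $S_{k-1}$ and $\bar w_k$ are oppositely ordered: if one carrier has a larger value of $S_{k-1}$ than another, then its value of $\bar w_k$ is not larger. For two such carriers, the difference of the values of $S_k$ lies between $-2L$ and the oscillation of $S_{k-1}$. By induction, the essential oscillation of $S_k$ is at most $2L$.

By \eqref{eq:wstar}, $n\le C\ell^{-3}$ and $\beta=15/4$,
\[
\sum_{k=1}^n\EE(w_k^*-L)_+\le CnL^{1-\beta}\le CL .
\]
As $|w_k-\bar w_k|\le(w_k^*-L)_+$ and $\EE w_k\ge0$, we get $\EE S_k\ge-CL$. Hence $S_k\ge-CL$ almost surely. Including the current, unfinished cycle, we obtain for all $t$
\[
-q\int_0^t\cE\cdot\dd X\le CL+\sum_{k=1}^n(w_k^*-L)_+=:G,\qquad\EE G\le CL .
\]
The speeds $|\dot X|$ are bounded by a constant $v$ independent of $\ell$. We set $\frac12V(0)^2=G+\frac12(1+v)^2$ and define $V$ by the identity in \ref{C2}. Then $V\ge1+v$, and $V$ is bounded because $\cE$ is. The energy is at most $CmL\le C\ell^{1/5}$.
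\end{proof}

\subsection{Guiding the carriers by a static magnetic field}\label{sec:guide}

\begin{proposition}\label{prop:guide}
Let $f$ solve \eqref{eq:VPPhi} on $[0,T]$ with datum $\mathring f$. Suppose that there is a system of carriers with mass $m$ and energy $e_0$, whose paths lie in a compact set $\cD_0$. Let $\delta>0$ and $\nu<\infty$. Then there are smooth functions $\mathring g^\pm\ge0$ and $\tilde A$, compactly supported and with spatial support within distance $1$ of $\cD_0$, such that
\[
\norm{\mathring g^\pm}_1=m,\qquad\frac12\sum_q\iint|p|^2\mathring g^q\le e_0+\delta,\qquad
\norm{E[\mathring g]}_\infty+\norm{\tilde A}_{W^{1,\nu}}+|\supp\tilde A|\le\delta,
\]
and such that the following holds. Let $F=\tilde f+g$ be the solution of \eqref{eq:VP} with field $B+\curl\tilde A$ and datum $\mathring f+\mathring g$, where $\tilde f$ and $g$ are the parts transported from $\mathring f$ and $\mathring g$. Then $\norm{\tilde f(t)-f(t)}_1\le\delta$ for $0\le t\le T$.
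\end{proposition}

\begin{proof}
We use a small accuracy $\eta>0$ and a large number $N$ of tubes per species. Constants $C$ may depend on $f$, $\Phi$, $B$, $T$ and the carriers, but not on $\eta$ or $N$. Constants $C_\eta$ may also depend on $\eta$. The symbol $o(\cdot)$ refers to $N\to\infty$ with $\eta$ fixed, uniformly in all other variables. The radius of the tubes, the strength of the field and the frequency of transverse oscillation will be
\[
a=N^{-3/5},\qquad M=(\ln N)^2,\qquad\omega=(M/a)^{1/2},\qquad\text{so that}\quad\omega a=N^{-3/10}\ln N .
\]

\step{Step 1: Choice of the tracks.}
Extend $X^q$ and $V^q$ as constants to $[-1,T+1]$. They are uniformly Lipschitz. Hence the realizations of $(X^q,V^q)$ can be divided into finitely many classes, in each of which they differ from a representative $(\bar X,\bar V)$ by at most $\eta$. Let $\bar S(t)=\int_0^t\bar V$. The curve $\bar X\circ\bar S^{-1}$ is $1$-Lipschitz. By Lemma~\ref{lem:curves}(b) there is a smooth embedded curve $\bar\Gamma$ of unit speed with $|\bar\Gamma\circ\bar S-\bar X|\le\eta$.

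For each species we draw $N$ independent \emph{tracks} $\Gamma_i=R_i\bar\Gamma+o_i$. The class is drawn according to its probability, $o_i$ is uniform in $\cB_\eta(0)$, and $R_i$ is uniform in a neighborhood of the identity in $\mathrm{SO}(3)$. This neighborhood is taken so small that $|R_i\bar\Gamma-\bar\Gamma|\le\eta$ and
\begin{equation}\label{eq:chord}
|s-s'|\le C_\eta|\Gamma_i(s)-\Gamma_i(s')| .
\end{equation}
We write $q_i$, $X_i$, $V_i$, $S_i$ for the charge and the data of the class, and put $Y_i=\Gamma_i\circ S_i$. Then $|Y_i-X_i|\le3\eta$.

By \ref{C1}, the classes for which $\bar X(t)$ lies within $3\eta$ of a given point have total probability at most $C\eta^3$. So $Y_i(t)$ has a density bounded by $C$. Since $|\dot Y_i|\le C$, the arc $Y_i(J)$ meets a given ball of radius $r$ with probability at most $Cr^2(r+|J|)$. We apply Chernoff's inequality and take a union over a net of polynomially many $(x,r,J)$. With probability $1-o(1)$,
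\begin{equation}\label{eq:count}
\#\{i:\dist(x,Y_i(J))\le r\}\le C\big(Nr^2(r+|J|)+\ln N\big)
\end{equation}
for all $x$, all $r\ge a$ and all intervals $J\subset[-1,T+1]$, including single points. Also with probability $1-o(1)$,
\begin{equation}\label{eq:LLN}
\Big|\frac mN\sum_iq_i\cK^{\rm f}_r(x-Y_i(t))+\partial_x\Phi(t,x)\Big|\le Cr+C\eta\ln\frac1\eta+o(1)
\end{equation}
for all $t\in[0,T]$, $x\in\Omega$ and $r\in[\eta,1/8]$. Indeed, by equicontinuity the law of large numbers holds uniformly in these variables. In the expectation, replacing $Y_i$ by a carrier of its class costs $C\eta\ln(1/\eta)$, by \eqref{eq:split} and \ref{C1}. Replacing $\cK^{\rm f}_r$ by $\cK$ then costs $Cr$, and gives $-\partial_x\Phi$. Likewise we may assume that $\frac m{2N}\sum_iV_i(0)^2\le e_0+C\eta+o(1)$.

\step{Step 2: Crossings.}
The tubes around different tracks intersect. We will switch the field off near the intersections and make it stronger just behind them. Let
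\[
I_{ij}=\{s:\dist(\Gamma_i(s),\Gamma_j)\le4a\},\qquad I_i=\bigcup_{j\ne i}I_{ij},\qquad
K_i^0(s)=-\sup_{s'\le s}\int_{s'}^s(2\cdot\mathbf 1_{I_i}-1).
\]
Then $K_i^0$ is compactly supported and $1$-Lipschitz, and $1+(K^0_i)'=0$ almost everywhere on $I_i$. We claim that
\begin{equation}\label{eq:K}
\EE\int|K_i^0|\dd s\le C_\eta Na^3(\ln N)^2 .
\end{equation}

We condition on $\Gamma_i$. The sets $I_{ij}$ are then independent, and each $s$ lies in $I_{ij}$ with probability at most $Ca^2$. To bound $\EE|I_{ij}|^2$, use
\[
\mathbf 1_{I_{ij}}(s)\le a^{-1}\big|\{\sigma:|\Gamma_i(s)-\Gamma_j(\sigma)|\le5a\}\big| .
\]
Fix $s,s',\sigma,\sigma'$ and the class $\bar\Gamma$ of the $j$-th track, and put $u=\Gamma_i(s)-\Gamma_i(s')$ and $v=\bar\Gamma(\sigma)-\bar\Gamma(\sigma')$. Given $R_j$, the event $|\Gamma_i(s)-\Gamma_j(\sigma)|\le5a$ has probability at most $C_\eta a^3$. Together with the same event for $(s',\sigma')$, it forces $|u-R_jv|\le10a$. (On the cylinder this holds for one of boundedly many lifts of $u$.) The latter is impossible unless $|v|\le|u|+10a$, and has probability at most $C_\eta a^2(a+|u|)^{-2}$. By \eqref{eq:chord}, the pairs $(\sigma,\sigma')$ with $|v|\le|u|+10a$ have measure at most $C_\eta(a+|u|)$. Hence
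\[
\EE|I_{ij}|^2\le C_\eta\,a^{-2}a^3\iint\frac{a^2}{a+|s-s'|}\dd s\dd s'\le C_\eta a^3\ln N .
\]

If the supremum defining $K_i^0(s)\ne0$ is attained at $s'$, then $|K_i^0(s)|\le s-s'\le C$, and $I_i$ covers at least half of $[s',s]$. Thus
\[
|K_i^0(s)|\le\sum_{\substack{\Delta\le C\\ \Delta\text{ dyadic}}}\Delta\,\mathbf 1\big\{|I_i\cap[s-\Delta,s]|\ge\Delta/4\big\}.
\]
We take expectations and integrate in $s$. By Markov's inequality, a term with $\Delta\le a$ gives at most $C\Delta Na^2$. For $\Delta>a$, note that $\sum_j|I_{ij}\cap[s-\Delta,s]|$ has mean at most $CNa^2\Delta\le\Delta/8$. By Chebyshev's inequality, such a term gives at most
\[
\frac{64}\Delta\sum_j\EE\int|I_{ij}\cap[s-\Delta,s]|^2\dd s\le64\sum_j\EE|I_{ij}|^2 .
\]
There are $O(\ln N)$ such terms, and \eqref{eq:K} follows.

We have $\omega^2Na^3(\ln N)^2=N^{-1/5}(\ln N)^4$. So there is a realization with all the properties of Step~1 in which all but $o(N)$ tracks satisfy $\omega^2\int|K_i^0|\le N^{-1/10}$. We fix it and discard the other tracks, and a few more, so that each species retains $N'=N-o(N)$ tracks. The estimates of Step~1 remain true with $m/N'$ in place of $m/N$.

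Let $K_i$ be a mollification of $K_i^0$ with a kernel supported in $[-a,a]$, and let $k_i=1+K_i'$. Then $0\le k_i\le2$ and $|k_i'|\le C/a$. Away from the ends of the track, $k_i(s)=0$ whenever $\Gamma_i(s)$ is within $3a$ of another track. Since $K_i$ is $1$-Lipschitz,
\begin{equation}\label{eq:Ksmall}
\omega^2\sup K_i^2\le\omega^2\int|K_i|\dd s=o(1).
\end{equation}

\step{Step 3: Definition of $\tilde A$ and $\mathring g$.}
Along $\Gamma_i$ choose an orthonormal frame $(\mathsf t,\mathsf n_1,\mathsf n_2)$ with $\mathsf t=\Gamma_i'$ and $\mathsf n_\alpha'=-\kappa_\alpha\mathsf t$. For large $N$, the formula $x=\Gamma_i(s)+y_1\mathsf n_1(s)+y_2\mathsf n_2(s)$ defines coordinates on the $i$-th \emph{tube} $\{|y|<a\}$. Let $\chi$ be a cut-off function with $\chi=1$ on $[0,3/4]$ and $\chi=0$ on $[7/8,\infty[$. In the $i$-th tube we set
\[
\tilde A_i=-\frac{q_i}2\,\omega^2k_i(s)\,|y|^2\chi(|y|/a)\,\partial_xs .
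\]
We cut this off smoothly near the two ends, leaving it unchanged for $S_i(-\frac12)\le s\le S_i(T+\frac12)$, and put $\tilde A=\sum_i\tilde A_i$. By Step~2, the support of $\tilde A_i$ meets no other tube. Moreover $|\tilde A|+|\partial_x\tilde A|\le C_\eta M$ and $|\supp\tilde A|\le CNa^2=CN^{-1/5}$. Therefore
\begin{equation}\label{eq:Asmall}
\norm{\tilde A}_{W^{1,\nu}}=o(1)\qquad\text{for every $\nu<\infty$.}
\end{equation}

For each track choose a smooth density $\mathring g_i\ge0$ of species $q_i$ and mass $m/N'$, supported in
\[
|s|\le\eta,\qquad|y|\le\eta a,\qquad|p\cdot\mathsf t-V_i(0)|\le\eta,\qquad|p\cdot\mathsf n|\le\eta\omega a,
\]
and bounded by $C\eta^{-6}(N\omega^2a^4)^{-1}$. Here $p\cdot\mathsf n=(p\cdot\mathsf n_1,p\cdot\mathsf n_2)$. Let $\mathring g^q$ be the sum of the $\mathring g_i$ with $q_i=q$. The solution $F=\tilde f+\sum_ig_i$ exists by Theorem~\ref{thm:WP}.

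Consider a particle of $g_i$ with speed $v$. Its velocity is $\dot x=(1-\kappa\cdot y)\dot s\,\mathsf t+\dot y\cdot\mathsf n$. In the region $|y|\le a/2$, the potential $\tilde A$ adds the term $-\frac12\omega^2k_i(s)|y|^2\dot s$ to its Lagrangian. Hence
\begin{equation}\label{eq:transverse}
\ddot y=-\omega^2k_i(s)\,\dot s\,y-\kappa(1-\kappa\cdot y)\dot s^2+q_i\big(E[F]+\dot x\times B\big)\cdot\mathsf n,
\qquad v\dot v=q_iE[F]\cdot\dot x .
\end{equation}

\step{Step 4: Bootstrap assumptions and densities.}
Let $e(t)$ be the supremum of $\norm{E[F]-\cE}_\infty$ over $[0,t]$. Let $D(t)$ be the supremum of $|s-S_i|$ over $[0,t]$ and over all added particles. We work on the largest interval $[0,t_*]\subset[0,T]$ on which
\begin{equation}\label{eq:boot}
e\le1,\qquad D\le\eta^{1/2},\qquad|v-V_i|\le\tfrac12,\qquad|y|\le\tfrac a2,\qquad|\dot y|\le\omega a
\end{equation}
for all added particles. At $t=0$ the last four inequalities are strict. So is the first, by \eqref{eq:Eg} below, whose proof does not use it at $t=0$. We will show that all five are strict on $[0,t_*]$, which implies $t_*=T$.

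On $[0,t_*]$ we have $|\dot s-v|\le C_\eta Ma$. Since $E[F]$ is bounded and magnetic fields do no work, $\tilde f$ is supported in a fixed compact set, and its spatial density is at most $C$. The velocities of $g_i$ at a given point fill a volume at most $C\omega^2a^2$. So the spatial density of $g_i$ is at most $C\eta^{-6}(Na^2)^{-1}$.

Let $\mu_g$ and $\mu_F$ be the spatial distributions of $g^++g^-$ and $F^++F^-$. For every ball $\cB$ of radius $r\in[a,1]$,
\begin{align}
\mu_F(\cB)&\le C_\eta\big(r^3+rN^{-1}\ln N\big),\label{eq:mu1}\\
\mu_g(\cB)&\le C\eta^{-6}\big(r^3+N^{-1}\ln N\big),\label{eq:mu2}\\
\mu_g(\cB)&\le C\big(r^2(r+D)+N^{-1}\ln N\big).\label{eq:mu3}
\end{align}
All three follow from \eqref{eq:count}. For \eqref{eq:mu1}, at most $C(Nr^2+\ln N)$ tubes meet $\cB$, and by \eqref{eq:chord} each has mass at most $C_\eta r/N$ there. For \eqref{eq:mu2}, apply \eqref{eq:count} to single times and integrate in time; this bounds the total length of the tracks in the doubled ball by $C(Nr^3+\ln N)$. For \eqref{eq:mu3}, note that $V_i\ge1$, so $g_i(t)$ lies within distance $a$ of $Y_i([t-D,t+D])$.

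In addition, each point lies in at most $C\ln N$ tubes, so $\mu_F$ has density at most $C_\eta(Na^2)^{-1}\ln N$. With \eqref{eq:split} and \eqref{eq:mu1} we get
\begin{equation}\label{eq:near}
|\cK^{\rm n}_r|*\mu_F\le C_\eta\big(r+(Na)^{-1}\ln N\big)\qquad\text{for $a\le r\le1/8$.}
\end{equation}

\step{Step 5: The motion along the tubes.}
Let $\lambda=\ln(1/\eta)$, and split the kernel at $r=\eta+D(t)$. In the dyadic sum \eqref{eq:split} for the near part of $E[g]$ there are three ranges. Radii below $N^{-1/4}$ give $o(1)$, as in \eqref{eq:near}. Radii between $N^{-1/4}$ and $\eta^7$ give $C\eta+o(1)$, by \eqref{eq:mu2}. The remaining $O(\lambda)$ radii give $Cr+o(1)$ each, by \eqref{eq:mu3}.

In the far part we move each particle of $g_i$ to $Y_i(t)$, which is at distance at most $D+a$. By \eqref{eq:split} and \eqref{eq:count} this costs $C\lambda D+o(1)$. Together with \eqref{eq:LLN} we obtain
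\begin{equation}\label{eq:Eg}
\norm{E[g]+\partial_x\Phi}_\infty\le C\lambda(\eta+D)+o(1).
\end{equation}
Put $I(t)=\int_0^te$. By \eqref{eq:CD} with $\nu=4$, \eqref{eq:Asmall} and the bound on the support of $\tilde f$,
\begin{equation}\label{eq:ftilde}
\norm{\tilde f-f}_1+\norm{E[\tilde f-f]}_\infty\le C\norm{\tilde f-f}_4\le CI+o(1).
\end{equation}
Hence $e\le C\lambda(\eta+D)+CI+o(1)$.

A particle of $g_i$ stays within $D+a+3\eta$ of $X_i$. We compare the second equation in \eqref{eq:transverse} with \ref{C2}. The field $\cE$ is bounded and Lipschitz, so Lemma~\ref{lem:curves}(a) gives
\[
|v-V_i|\le C(\eta+D+I)+o(1).
\]
The constant here does not involve the curvature of the tracks. Since $\dot s=v+o(1)$ and $\dot S_i=V_i$,
\[
D(t)\le\eta+C\int_0^t(\eta+D+I)+o(1).
\]
The weighted quantity $Z=\lambda^{1/2}(\eta+D)+I$ therefore satisfies
\[
Z(t)\le2\lambda^{1/2}\eta+C\lambda^{1/2}\int_0^tZ+o(1),
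\qquad\text{so}\qquad
Z\le2\lambda^{1/2}\eta\,\exp(C\lambda^{1/2}T)+o(1).
\]
The factor $\exp(C\lambda^{1/2}T)$ grows more slowly than any power of $1/\eta$. For small $\eta$ we conclude that
\begin{equation}\label{eq:long}
e+D+|v-V_i|\le\eta^{3/4}+o(1).
\end{equation}

\step{Step 6: The motion across the tubes.}
Now split $E[F]=E^{\rm n}+E^{\rm f}$ at the radius $N^{-1/2}$. By \eqref{eq:near},
\[
|E^{\rm n}|\le C_\eta N^{-2/5}\ln N=o(\omega a).
\]
By \eqref{eq:split}, \eqref{eq:mu1}, the continuity equation and the bound on the speeds,
\[
|\partial_xE^{\rm f}|+|\partial_tE^{\rm f}|\le C_\eta\ln N .
\]
Along a particle of $g_i$ we define the slowly varying force
\[
G=-\kappa v^2+q_i\big(E^{\rm f}(t,\Gamma_i(s))+v\,\mathsf t\times B(\Gamma_i(s))\big)\cdot\mathsf n .
\]
It satisfies $|G|\le C_\eta$ and $|\dot G|\le C_\eta\ln N$, and \eqref{eq:transverse} becomes
\[
\ddot y=-\omega^2k_i(s)\,\dot s\,y+G+O(|\dot y|)+o(\omega a).
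\]
The constant in $O(|\dot y|)$ depends only on $\norm B_\infty$. We remove the gaps in $k_i$ and the force $G$ by setting
\[
z=\dot y+\omega^2K_i(s)\,y,\qquad\hat y=y-\frac G{\omega^2v}.
\]
By \eqref{eq:Ksmall} and $\omega^2a=M$, we have $z-\dot y=o(\omega a)$ and $\hat y-y=o(a)$. Note that $K_i'=k_i-1$, that $\omega^2|\dot s-v||y|\le C_\eta M^2a=o(\omega a)$, and that $\omega^{-2}\ln N=o(a)$. Therefore
\[
\dot z=-\omega^2v\,\hat y+\omega^2K_i\dot y+O(|z|)+o(\omega a),\qquad
\dot{\hat y}=z-\omega^2K_iy+o(a).
\]
Let $\mathcal N=(|z|^2+\omega^2v|\hat y|^2)^{1/2}$. The leading terms cancel in its derivative, and $|\dot v|\le C$. With \eqref{eq:boot} we get
\[
\dot{\mathcal N}\le C\mathcal N+C\omega^2|K_i(s)|\,\omega a+o(\omega a).
\]
As $\dot s\ge1/4$, \eqref{eq:Ksmall} gives $\int\omega^2|K_i(s(t))|\dd t=o(1)$. Initially $\mathcal N\le C\eta\omega a+o(\omega a)$. By Gronwall's lemma,
\begin{equation}\label{eq:trans}
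|\dot y|+\omega|y|\le\big(C\eta+o(1)\big)\omega a .
\end{equation}

\step{Step 7: Conclusion.}
Choose first $\eta$ small and then $N$ large. By \eqref{eq:long} and \eqref{eq:trans}, all inequalities in \eqref{eq:boot} are strict, so $t_*=T$. The bound on $\tilde f-f$ follows from \eqref{eq:ftilde} and \eqref{eq:long}. The bound on $E[\mathring g]$ is \eqref{eq:long} at $t=0$, where $\Phi=0$ and $\tilde f=f$. The remaining assertions were shown in Steps~1 and~3.
\end{proof}

\section{Instability of magnetic confinement}\label{sec:main}

We can now state and prove the main result.

\begin{theorem}\label{thm:main}
Let $\Omega=\R^3$ or $\Omega=\R^2\times\T$. Let $B\in C^1_b(\Omega;\R^3)$ be any magnetic field, $\mathring f$ any admissible initial datum, $\cC\subset\Omega$ any compact set, and $\eps>0$. Then there is a compact set $\cD\subset\Omega$ with the following property.

For all $\delta>0$, $\nu\in[1,\infty[$ and $T_0>0$ there exist a time $T\ge T_0$, a smooth admissible pair $\mathring g$, and a smooth time-independent vector potential $\tilde A$, both with spatial support in $\cD$, such that
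\begin{equation}\label{eq:small}
\norm{\mathring g}_1+\cH(\mathring g)\le\delta,\qquad
\norm{\tilde A}_{W^{1,\nu}}+|\supp\tilde A|\le\frac\delta{1+T},
\end{equation}
and such that the global classical solution $F$ of \eqref{eq:VP} with field $B+\curl\tilde A$ and datum $\mathring f+\mathring g$ satisfies
\begin{equation}\label{eq:loss}
\frac1T\int_0^T\int_\cC\int_{\R^3}(F^++F^-)\dd p\dd x\dd t\le\eps .
\end{equation}
\end{theorem}

\begin{proof}
Apply Propositions~\ref{prop:expel} and~\ref{prop:carriers}. Let $\cD$ be the closed $1$-neighborhood of the compact set that contains all carriers. Let $\delta_1\le\eps/8$ be small, and fix $\ell$ so that the mass $m$ and the energy $e_0$ of the carriers are at most $\delta_1$. By Proposition~\ref{prop:expel}(iii), we can fix $T\ge\max\{T_0,t_n+2\}$ such that the mean of $m_\cC(f(t))$ over $[0,T]$ is at most $\eps/2$.

Now apply Proposition~\ref{prop:guide} with $\delta_1/(1+T)$ in place of $\delta$. Then
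\[
m_\cC(F(t))\le m_\cC(f(t))+\delta_1+2m\qquad\text{for $0\le t\le T$,}
\]
which gives \eqref{eq:loss}. We have $|E[\mathring g]|\le\delta_1$ everywhere. As $\mathring g$ is neutral and supported in $\cD$, also $|E[\mathring g]|\le Cm|x|^{-2}$ outside a fixed ball. Hence $\norm{\mathring g}_1+\cH(\mathring g)\le C\delta_1$, with $C$ depending only on $\cD$. For small $\delta_1$ this gives \eqref{eq:small}.
\end{proof}

\begin{corollary}\label{cor:steady}
Let $f_0$ be any admissible steady state of \eqref{eq:VP}. For all $\delta>0$ and $\nu<\infty$ there are perturbations satisfying \eqref{eq:small} for which
\[
\sup_{0\le t\le T}\norm{F(t)-f_0}_1\ge2\norm{f_0}_1-\delta .
\]
\end{corollary}

\begin{proof}
Let $\cC$ be the spatial support of $f_0$, and let $\eps=\delta/2$. By \eqref{eq:loss} there is a time $t$ with $m_\cC(F(t))\le\eps$. Then $\norm{F(t)-f_0}_1\ge(\norm{f_0}_1-\eps)+(\norm{F(t)}_1-\eps)$, and $\norm{F(t)}_1\ge\norm{f_0}_1$.
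\end{proof}

Up to $2\delta$, this is the largest distance that conservation of mass allows. The corollary applies to every compactly supported steady state in $\R^3$. It also applies to every neutral $\theta$-pinch and $z$-pinch of \cite{KW} with field in $C_b^1$, regarded as a periodic function of $x_3$. This includes the neutral states that are proved there to be stable under symmetric perturbations.

\begin{remark}\label{rem:final}
\begin{enumerate}[label=\textup{(\alph*)}]
\item \emph{No energy is supplied.} The energy of $F$ is conserved and differs from $\cH(\mathring f)$ by $O(\delta^{1/2})$. If $\tilde A$ is switched off after time $T$, the perturbation of the field is also $O(\delta)$ in $L^1(0,\infty;L^\nu)$; for $\nu=2$ this is the analogue of the norm used in \cite{KW}. By Theorem~\ref{thm:CD}, the time of escape from a steady state tends to infinity as $\delta\to0$.

\item \emph{The symmetry has to be broken.} Consider the cylinder with $B=\curl(A_\varphi(r)e_\varphi)$, where $A_\varphi(r)\to\infty$ as $r\to\infty$. Suppose that $\mathring f$, $\mathring g$ and $\tilde A$ are invariant under rotations about the axis, and that $|\tilde A|\le1$ and $\norm{\mathring g}_1+\cH(\mathring g)\le\delta\le1$. Then $r(p_\varphi+qA_\varphi+q\tilde A_\varphi)$ is conserved along characteristics, as in \cite{KW}. So a particle of $\mathring f$ at radius $r\ge1$ has speed at least $A_\varphi(r)-C$. By conservation of energy, the mass beyond a large radius $R$ is at most $\delta+C(\inf_{r\ge R}A_\varphi-C)^{-2}$ for all time.

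\item \emph{The result is specific to magnetic confinement.} Suppose that a potential $\Psi\ge0$ with $\Psi(x)\to\infty$ acts on both species with the same sign. Then conservation of energy bounds the mass in $\{\Psi\ge L\}$ by $C/L$ for all time, for every magnetic field and all perturbations as in Theorem~\ref{thm:main}.

\item \emph{What remains open.} The quantities $\norm{\mathring g}_\infty$ and $\norm{\curl\tilde A}_\infty$, and the speeds of the added particles, become large as $\delta\to0$. We do not know whether every confined steady state is also unstable under perturbations that are small in $L^\infty$, or with $\tilde A=0$. On the cylinder, neutrality is used to bound the energy from below, and the charged case is not covered.
\end{enumerate}
\end{remark}

\end{document}
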